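\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\title{Stability of Input-Queued Switches and Rings under\\ Longest-Queue-First Scheduling with Independent Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study greedy longest-queue-first (LQF) scheduling in single-hop networks whose queues receive independent Bernoulli arrivals. The known proofs that LQF loses throughput coordinate the arrivals at different queues, and independent noise can undo such examples. We prove that LQF is not throughput-optimal if the conflict graph has an induced cycle of length at least eight. For an open set of admissible rates, the backlog then grows linearly almost surely, however ties are broken. Together with a stability criterion, this settles two families of networks. LQF is throughput-optimal in an $M\times N$ input-queued switch if and only if $\min(M,N)\le 3$, and in a ring of $n$ queues if and only if $n\le 7$. We also prove that LQF achieves full throughput under uniform traffic in switches of every size.
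\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about networks in which certain pairs of queues cannot be served together. The main example is the input-queued switch, where two queues conflict if they share an input or an output. MaxWeight scheduling stabilizes such a network whenever any policy can \cite{TE92,MMAW99}, but it solves an optimization problem in every slot. Its greedy version, longest-queue-first (LQF), scans the queues from longest to shortest and serves each one that does not conflict with an earlier choice. The throughput of LQF in a switch has been studied since \cite{Mc95}. We ask whether it is optimal when the queues receive independent Bernoulli arrivals.

Independence matters here. Take six queues in a ring, each in conflict with its two neighbours, so that any common arrival rate below $1/2$ can be supported. Start with equal queues and feed the pairs $\{1,4\}$, $\{2,5\}$, $\{3,6\}$ in rotation. LQF always serves the pair that was just fed, and that pair blocks the other four queues. If all six queues occasionally receive an extra packet, the backlog grows at arrival rates just above $1/3$. However, no maximal schedule changes $Q_1+Q_2-Q_4-Q_5$. With independent arrivals this quantity is a random walk, so the six queues cannot stay level. Dimakis and Walrand \cite{DW06} proved that LQF is then throughput-optimal in this ring. Thus an unstable fluid solution does not show that the stochastic network is unstable.

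The closest earlier work is \cite{DW06}. It proves throughput-optimality when each set of queues satisfies either a local pooling condition or a rank condition. The ring of eight queues satisfies neither, and the evidence given there for its instability is a simulation. In \cite{DP00}, Dai and Prabhakar show that maximal matchings achieve at least half of the capacity of a switch. In \cite{KGL02}, Kumar, Giaccone and Leonardi give sufficient conditions for the stability of greedy matching, and \cite{LBX11} gives a rate-dependent condition for general networks. In \cite{BM06}, Brzezinski and Modiano prove full throughput for the $2\times2$ switch and exhibit a loss in larger switches. In \cite{JLS09}, Joo, Lin and Shroff express the worst-case efficiency of LQF as a local pooling factor, and Birand et al.\ \cite{BCRSZZ12} characterize the networks with primary interference for which this factor is one. These negative results use specially constructed arrivals, as in the example above. With Bernoulli traffic, simulations of switches show a loss for some nonuniform rates \cite{GPS03} and none for uniform rates. We know of no earlier proof of either observation.

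We prove that LQF loses throughput under independent Bernoulli arrivals whenever the conflict graph has an induced cycle of length at least eight (Theorem~\ref{thm:unstable}). This includes the $4\times4$ switch and the eight-queue ring of \cite{DW06}. We also prove stability for uniform traffic in every switch, and for all admissible traffic in the remaining switches and rings (Theorem~\ref{thm:stable}). The last statement can essentially be deduced from \cite{DW06}. We include a proof because it shares its argument with the uniform case and allows arbitrary tie-breaking. The instability proof uses compactness, and gives no numerical value for the loss.

Our method comes from the analysis of multiclass networks by Pedarsani and Walrand \cite{PW16}. They use a maximum of workloads or of queue lengths as a Lyapunov function, and they examine only the sub-network that attains the maximum. The queues of this sub-network have a common drift. A queue at its end keeps a server fully occupied, and the utilization condition then makes the drift negative. (The longest queue is also the Lyapunov function of \cite{DW06}.) We apply this argument level by level, to the longest queues outside the part of the network already understood. This determines which queues must stay level with each other if the backlog grows sublinearly. We then show that random arrivals force a fully loaded pair of queues to idle, which is a contradiction.

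Throughout, $|q|$ is the $\ell_1$ norm of a vector $q$, and $y^+=\max(y,0)$. A set of queues is identified with its indicator vector. Section~\ref{sec:model} defines the model. Section~\ref{sec:unstable} proves instability, and Section~\ref{sec:stable} proves stability and states the resulting classification.

\section{Network model and problem statement}\label{sec:model}

\subsection{Network model}

The queues are the vertices of a finite \emph{conflict graph} with vertex set $\cK$. A \emph{schedule} is a set of queues no two of which conflict. In slot $t=0,1,\dots$, a schedule $S(t)$ of nonempty queues is served, and then new packets arrive:
\[
Q(t+1)=Q(t)-S(t)+A(t).
\]
The initial state $Q(0)\in\Z_+^{\cK}$ is arbitrary. The variables $A_e(t)$ are independent over queues and slots, and $A_e(t)$ is Bernoulli with mean $\lambda_e$.

The only property of LQF that we use is the following.
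\begin{equation}\label{eq:lqf}
\text{A nonempty queue that is not served conflicts with a served queue that is at least as long.}
\end{equation}
We say that the second queue \emph{blocks} the first. Ties may be broken by any rule, randomized or history-dependent, that does not see future arrivals. Formally, there is a filtration $(\cG_t)$ to which $(Q(t),S(t))$ is adapted, such that $A(t)$ is independent of $\cG_t$.

The \emph{$M\times N$ switch} has a queue $(i,j)$ for every input $i\le M$ and output $j\le N$. Its schedules are the matchings between inputs and outputs. The \emph{ring} of $n\ge3$ queues has a cycle as its conflict graph. Indices on a ring are taken modulo $n$.

\subsection{Utilization condition}

Let $\Lambda$ be the convex hull of the schedules. The rate vector $\lambda$ is \emph{admissible} if $(1+\epsilon)\lambda\in\Lambda$ for some $\epsilon>0$. In a switch this means that every row sum and column sum of $\lambda$ is less than one. For a ring, Edmonds' description of the matching polytope \cite{Ed65} gives
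\begin{equation}\label{eq:ring}
\Lambda=\Big\{\lambda\ge0:\ \lambda_i+\lambda_{i+1}\le1\text{ for all }i,\ \ \sum_i\lambda_i\le\lfloor n/2\rfloor\Big\}.
\end{equation}
The network is \emph{stable} if $\sup_t\E|Q(t)|<\infty$ for every initial state. LQF is \emph{throughput-optimal} if the network is stable for every admissible $\lambda$.

\section{Instability of LQF scheduling}\label{sec:unstable}

The following theorem is our main result.

\begin{thm}\label{thm:unstable}
Suppose that the conflict graph has an induced cycle of length $n\ge8$. Then there are $c>0$ and a nonempty open set of admissible rate vectors such that, for each of these vectors, each tie-breaking rule and each initial state,
\begin{equation}\label{eq:growth}
\liminf_{t\to\infty}\frac{|Q(t)|}{t}\ge c\qquad\text{almost surely.}
\end{equation}
\end{thm}

The proof occupies this section. We first show that sublinear growth produces a stationary limit in which every piecewise linear function has zero mean drift. We then find a rate vector in $\Lambda$ for which no such limit exists.

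\subsection{Balanced laws}

We allow differences between queue lengths to be infinite. Similar constructions appear in the averaging method of \cite{HK94} and the induced chains of \cite{FMM95}.

Let $\cF$ be the smallest family of functions on $\Z^{\cK}$ that contains the coordinates $q_e$ and the integer constants, and is closed under sums, differences, maxima and minima. It is countable, and its members are Lipschitz. For $F\in\cF$ and $z\in\Z^{\cK}$, the increment $D_zF(q)=F(q+z)-F(q)$ is a bounded member of $\cF$.

Embed $\Z^{\cK}$ in $(\Z\cup\{\pm\infty\})^{\cF}$ by $q\mapsto(F(q))_{F\in\cF}$, and let $\Omega$ be the closure of the image. It is compact and metrizable. Write $F[x]$ for the $F$-coordinate of $x\in\Omega$. Translations $x\mapsto x+z$ extend continuously to $\Omega$. If $F[x]$ is finite, then $F[x+z]=F[x]+(D_zF)[x]$. If it is infinite, then $F[x+z]=F[x]$.

Let $\Gamma\subset\Omega\times\{0,1\}^{\cK}$ be the closure of the set of pairs $(q,s)$ such that $q\ge0$ and $s$ is a schedule of nonempty queues satisfying \eqref{eq:lqf}. We say that $f$ is at least as long as $e$ at $x$ if $(q_f-q_e)[x]\ge0$. Each such comparison is eventually constant along a sequence converging to $x$. Hence, on $\Gamma$ too, queue lengths are nonnegative, served queues are nonempty, and \eqref{eq:lqf} holds.

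Let $A$ be an arrival vector with mean $\lambda$, and put
\[
g_F^\lambda(x,s)=\E\,(D_{A-s}F)[x].
\]
This is a continuous function of $(\lambda,x,s)$. A probability measure $\mu$ on $\Gamma$ is a \emph{balanced law} for $\lambda$ if $\int g_F^\lambda\,d\mu=0$ for all $F\in\cF$. By continuity, if $\mu_k$ is balanced for $\lambda^k$ and $\lambda^k\to\lambda$, then every weak limit point of $(\mu_k)$ is balanced for $\lambda$. Limit points exist because $\Gamma$ is compact.

\begin{lem}\label{lem:growth}
If $\lambda$ has no balanced law, then there is $c>0$ such that \eqref{eq:growth} holds for all rate vectors close enough to $\lambda$, all tie-breaking rules and all initial states.
\end{lem}

\begin{proof}
Suppose not. For each $k$ there is then a system with rates $\lambda^k$ within $1/k$ of $\lambda$ in which $\liminf|Q(t)|/t<1/k$ with positive probability. In this system,
\[
F(Q(t))-F(Q(0))-\sum_{u<t}g_F^{\lambda^k}(Q(u),S(u))
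\]
is a martingale with bounded increments. Almost surely it is $o(t)$ for every $F\in\cF$. Fix a sample path with both properties. Let $\mu_k$ be a weak limit point of the empirical distributions of $(Q(u),S(u))_{u<t}$, along times $t\to\infty$ at which $|Q(t)|<t/k$. Then $|\int g_F^{\lambda^k}d\mu_k|\le L_F/k$, where $L_F$ is the Lipschitz constant of $F$. A weak limit point of $(\mu_k)$ is therefore balanced for $\lambda$, a contradiction.
\end{proof}

Now let $\mu$ be balanced for $\lambda$. Let $(X,S)$ have law $\mu$, and let $A$ be independent of $(X,S)$. Let $\cI$ be the $\sigma$-field of events $\{X\in B\}$, where $B$ is a Borel set invariant under all translations. It contains the events $\{F[X]=+\infty\}$. Define the \emph{drift} of $F$, the service rates and the queue drifts by
\[
\dot F=\E\big[(D_{A-S}F)[X]\,\big|\,\cI\big],\qquad
\phi_e=\E[S_e\mid\cI],\qquad d_e=\dot q_e=\lambda_e-\phi_e .
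\]
The drift is additive in $F$, and $\E\dot F=0$. In particular $\E S_e=\lambda_e$.

\begin{lem}\label{lem:drift}
For every balanced law and every $F\in\cF$:
\begin{enumerate}
\item[(a)] $X'=X+A-S$ has the same law as $X$;
\item[(b)] $\dot F=0$ almost surely on the event that $F[X]$ is finite;
\item[(c)] $\E[\dot F;\,F[X]=+\infty]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The indicator of a set $\{F_1\ge k_1,\dots,F_m\ge k_m\}$ belongs to $\cF$. Thus $X$ and $X'$ give such sets equal probabilities. These sets form a $\pi$-system that generates the Borel sets of $\Omega$, which proves (a).

For (b), let $B$ be an invariant set on which $F$ is finite, and let $F^k$ be the truncation of $F$ to $[-k,k]$. By (a), $\E[F^k[X']-F^k[X];\,X\in B]=0$. The integrand is bounded uniformly in $k$, so letting $k\to\infty$ gives $\E[\dot F;\,X\in B]=0$.

For (c), apply (b) to $F^+$ and to $F^+-F$. The drift of $F^+$ equals $\dot F$ where $F[X]=+\infty$ and vanishes elsewhere. Its mean is zero.
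\end{proof}

Write $F\preceq G$ if $(F-G)[X]<+\infty$, and $F\prec G$ if $(F-G)[X]=-\infty$. Write $F\sim G$ if $(F-G)[X]$ is finite; we then say that $F$ and $G$ are \emph{tied}. The relation $\preceq$ is a random total preorder. By Lemma~\ref{lem:drift}(b), tied functions have equal drifts. In particular, a maximum or minimum of finitely many functions has the drift of a function that attains it.

\subsection{Ties on a critically loaded ring}

Label the queues of the induced cycle $1,\dots,n$, and call it the ring. From now on the rate vectors have the following properties. The rates off the ring are zero. The rates on the ring lie in $[1/32,31/32]$ and satisfy $\lambda_i+\lambda_{i+1}\le1$. A pair $\{i,i+1\}$ with $\lambda_i+\lambda_{i+1}=1$ is called a \emph{hub}. There is at least one hub, and distinct hubs are disjoint.

Consider a balanced law for such a vector. Since $\E S=\lambda$, queues off the ring are almost surely not served, and so they block nothing. For the same reason,
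\begin{equation}\label{eq:busy}
S_i+S_{i+1}=1\quad\text{almost surely, for every hub }\{i,i+1\}.
\end{equation}
The workload $W_H=q_i+q_{i+1}$ of a hub $H=\{i,i+1\}$ therefore has zero drift.

The next lemma applies the argument of \cite{PW16} at each level of the ring.

\begin{lem}\label{lem:ties}
Almost surely, the two queues of each hub are tied and have zero drift. Moreover, a ring queue that belongs to no hub is $\preceq$ the queues of the nearest hub on either side of it.
\end{lem}

\begin{proof}
Let $\cA$ be a set of hubs that omits at least one hub. Let $C(\cA)$ consist of the queues in the hubs of $\cA$, together with the queues lying between two consecutive hubs that both belong to $\cA$. Define
\[
G_{\cA}=\min\Big\{2\max_{i\notin C(\cA)}q_i,\ \min_{H\in\cA}W_H\Big\}-\max_{H\notin\cA}W_H .
\]
Here $i$ ranges over the ring, and the second entry of the minimum is omitted if $\cA=\emptyset$.

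For a hub $H$, let $\cA_H$ be the random set of hubs $H'$ with $W_H\prec W_{H'}$. If $G_{\cA_H}[X]<+\infty$, then
\begin{equation}\label{eq:below}
2q_i\preceq W_H\qquad\text{for all }i\notin C(\cA_H).
\end{equation}
Applied to the two queues of $H$, this shows that they are tied. Their drifts are then equal and sum to zero, so both vanish. The last assertion of the lemma also follows from \eqref{eq:below}. It is thus enough to prove that $G_{\cA}[X]<+\infty$ almost surely for each $\cA$. We use induction on $|\cA|$.

Work on the event $\{G_{\cA}[X]=+\infty\}$. For each $H\in\cA$, the set $\cA_H$ is a proper subset of $\cA$. By induction, \eqref{eq:below} holds for $H$, and the queues of $H$ have zero drift. Let $T$ be the set of $\preceq$-maximal ring queues outside $C(\cA)$, and let $\gamma$ be their common drift. By \eqref{eq:below}, the minimum in $G_{\cA}$ is tied with its first entry. Hence $\dot G_{\cA}=2\gamma$.

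The set $T$ does not contain both queues of a hub, because $G_{\cA}[X]=+\infty$. Every queue outside $C(\cA)$ is joined to a hub outside $\cA$ by an arc that avoids $C(\cA)$. So $T$ has an end: after reflecting the ring if necessary, there is $i\in T$ with $i+1\notin T\cup C(\cA)$. Then $q_{i+1}\prec q_i$, so queue $i$ is nonempty and cannot be blocked by $i+1$. This gives $S_{i-1}+S_i=1$. There are three cases.
\begin{itemize}
\item Case 1: $i-1\notin T\cup C(\cA)$. Then $i$ cannot be blocked at all, and $\gamma=\lambda_i-1<0$.
\item Case 2: $i-1\in T$. Then $\{i-1,i\}$ is not a hub, and $2\gamma=\lambda_{i-1}+\lambda_i-1<0$.
\item Case 3: $i-1\in C(\cA)$. Since $i\notin C(\cA)$, queue $i-1$ belongs to a hub of $\cA$, and $d_{i-1}=0$. Again $\{i-1,i\}$ is not a hub, and $\gamma=\lambda_{i-1}+\lambda_i-1<0$.
\end{itemize}
Thus $\dot G_{\cA}<0$ on $\{G_{\cA}[X]=+\infty\}$. By Lemma~\ref{lem:drift}(c), this event has probability zero.
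\end{proof}

We next show that a finite run of arrivals can force any schedule that is nearly greedy. Let $R$ be a maximal schedule of the ring, and let $k\ge0$ be an integer. Call $R$ \emph{$k$-supported} at $x$ if every ring queue $f\notin R$ has a neighbour $r\in R$ with $(q_f-q_r)[x]\le k$.

\begin{lem}\label{lem:force}
There is $\kappa_k\in(0,1)$, depending only on $n$ and $k$, such that
\[
\P(S=R\mid\cI)\ge\kappa_k\,\P(R\text{ is $k$-supported at }X\mid\cI).
\]
In particular, suppose that with positive probability every ring queue $f\notin R$ has a neighbour $r\in R$ with $q_f\preceq q_r$. Then $\P(S=R)>0$.
\end{lem}

\begin{proof}
Construct a Markov chain as follows. Start from $X(0)$ with the law of $X$. Draw $S(t)$ from the conditional law of $S$ given $X=X(t)$, draw a fresh arrival vector $A(t)$, and put $X(t+1)=X(t)+A(t)-S(t)$. By Lemma~\ref{lem:drift}(a), each pair $(X(t),S(t))$ has law $\mu$.

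Let $m=n(k+1)+2$. The event that $A(t)=R$ for all $t<m$ is independent of $X(0)$ and has probability at least $32^{-nm}$. Suppose that it occurs, and that $R$ is $k$-supported at $X(0)$. For each $f\notin R$ fix a supporting neighbour $r(f)$, and put $Y_f(t)=(q_f-q_{r(f)})[X(t)]$. Then $Y_f(0)\le k$, and $Y_f$ never increases. When finite, it decreases by two in each slot in which $f$ is served.

In the slots $1\le t<m$, all queues of $R$ are nonempty. If $S(t)\ne R$ in such a slot, then some queue outside $R$ is served. Let $f$ be a longest one. Its neighbour $r(f)$ is not served, so $r(f)$ is blocked by a served queue outside $R$. By the choice of $f$, we get $Y_f(t)\ge0$. A given $f$ can play this role at most $k+1$ times. Since $m-1>n(k+1)$, we have $S(t)=R$ for some $t<m$.

The chain does not leave an invariant set $B$. Therefore
\[
32^{-nm}\,\P(X\in B,\ R\text{ is $k$-supported at }X)\le m\,\P(X\in B,\ S=R).
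\]
Take $\kappa_k=32^{-nm}/m$. The last assertion follows by taking $k$ large.
\end{proof}

\subsection{Choice of the rates}

The table lists nominal rates $\bar\lambda_1,\dots,\bar\lambda_n$ in units of $1/16$. The pairs in parentheses will be the hubs. The other queues are called \emph{valleys}.
\[
\begin{array}{ll}
n=8: & (8,8),\ 4,\ (12,4),\ (4,12),\ 4\\[2pt]
n=9: & (2,14),\ 2,\ (2,14),\ 2,\ (2,14),\ 2\\[2pt]
n=10: & (12,4),\ (4,12),\ 4,\ (12,4),\ (4,12),\ 4\\[2pt]
n=11: & (12,4),\ (1,15),\ 1,\ (8,8),\ 8,\ (2,14),\ 2
\end{array}
\]
For $n\ge12$, take the row $n=10$ or $n=11$ of the same parity. After its first hub, insert hubs $(16-p_1,p_1),\dots,(16-p_\ell,p_\ell)$ with $4<p_1<\dots<p_\ell<5$.

Let $\eta=\kappa_2/64$, and obtain $\lambda^0$ from $\bar\lambda$ by subtracting $\eta$ at each valley. Then $\lambda^0$ has the properties required in the previous subsection, and its hubs are the pairs in parentheses. It lies in $\Lambda$ by \eqref{eq:ring}. There are two or three valleys, and each valley $i$ satisfies
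\begin{equation}\label{eq:valley}
\lambda^0_i=\lambda^0_{i-2}-\eta,\qquad\text{and}\qquad
\bar\lambda_{i+1}-\bar\lambda_{i-3}\ge\tfrac1{16}\ \text{ if }n\ne9 .
\end{equation}
For the valley $i=3$ in the row $n=8$, the ring is to be read in the opposite direction, both here and in the next proof.

\begin{lem}\label{lem:valley}
Under any balanced law for $\lambda^0$, almost surely every valley is tied with the lower of its two neighbours.
\end{lem}

\begin{proof}
Call the valley $i$ \emph{low} if $q_i\prec q_{i-1}$ and $q_i\prec q_{i+1}$. By Lemma~\ref{lem:ties}, a valley that is not low is tied with its lower neighbour and has zero drift. We must show that almost surely no valley is low. Put
\[
a_i=\E[S_{i-2}S_{i+1}\mid\cI],\qquad b_i=\E[S_{i+1}(1-S_{i-3})\mid\cI].
\]
If $S_i=1$, then $S_{i+1}=0$, and $S_{i-2}=1$ by \eqref{eq:busy}. Hence $\phi_i\le\phi_{i-2}-a_i=\lambda^0_{i-2}-a_i$. By \eqref{eq:valley},
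\begin{equation}\label{eq:di}
d_i\ge a_i-\eta\ge-\eta .
\end{equation}
In particular $\phi_j\le\bar\lambda_j$ for every ring queue $j$, with equality in the hubs.

We claim that
\begin{equation}\label{eq:ab}
a_i\ge\kappa_2b_i\qquad\text{on the event that $i$ is low.}
\end{equation}
On this event consider $Y=(q_{i-1}-q_{i-2})[X]$, which is finite by Lemma~\ref{lem:ties}. If $Y\ge1$, then $i-1$ is longer than both its neighbours and is served. In that case $Y$ does not increase, and it decreases if $A_{i-1}=0$. If $Y\le0$, its next value is at most $2$. Thus $(Y-2)^+$ never increases, and it decreases with probability at least $1/32$ when positive. Its drift is zero by Lemma~\ref{lem:drift}(b). So $Y\le2$ almost surely.

Suppose also that $S_{i+1}=1$ and $S_{i-3}=0$. Then $(S\setminus\{i-1\})\cup\{i-2\}$ is a schedule. Extend it to a maximal schedule $R$ of the ring. We check that $R$ is $2$-supported at $X$. Queue $i-1$ is supported by $i-2$, since $Y\le2$. Queue $i$ is supported by $i+1$, since $i$ is low. Any other queue outside $R$ is not served and is not adjacent to $i-1$. If it is nonempty, the queue that blocks it lies in $R$ and supports it. If it is empty, any of its neighbours in $R$ supports it. Summing Lemma~\ref{lem:force} over the maximal schedules that contain $i-2$ and $i+1$ proves \eqref{eq:ab}.

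Now suppose that some valley $i$ is low. We show that some valley has drift at least $\kappa_2/16-\eta$.
\begin{itemize}
\item Case 1: $n\ne9$. Then $b_i\ge\phi_{i+1}-\phi_{i-3}\ge1/16$ by \eqref{eq:valley}. Apply \eqref{eq:di} and \eqref{eq:ab}.
\item Case 2: $n=9$. If the valley $i+3$ is served, then $i+1$ and $i+5$ are served by \eqref{eq:busy}. So $i+6=i-3$ is not served, and hence $b_i\ge\phi_{i+3}$. If $\phi_{i+3}\ge1/16$, we conclude as in Case 1. Otherwise $d_{i+3}>1/16-\eta$.
\end{itemize}
By \eqref{eq:di}, the sum of the drifts of the valleys is then at least $\kappa_2/16-3\eta>0$. This sum is zero when no valley is low, and its mean is zero. The lemma follows.
\end{proof}

\begin{lem}\label{lem:lowest}
If $n\ge9$, then $\lambda^0$ has no balanced law. If $n=8$, then under any balanced law for $\lambda^0$, almost surely $q_3\sim q_2$ and $q_8\sim q_1$.
\end{lem}

\begin{proof}
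The valleys divide the hubs into two or three \emph{runs}. Let $H=\{j,j+1\}$ be any hub, except the hub $\{1,2\}$ when $n=8$. We construct a maximal schedule $R$ of the ring that avoids $H$, contains $j-1$ and $j+2$, and contains one queue of every other hub.

In the run of $H$, choose from every other hub the queue nearer to $H$. If $j+2$ is a valley, choose it, and choose the second queue of each hub in the following run. If $j-1$ is a valley, choose it, and choose the first queue of each hub in the preceding run. Both instructions apply only if $H$ is a run by itself. The table shows that there are then three runs, so the instructions are compatible. In any remaining run choose the first queue of each hub. Finally, add each valley that has no chosen neighbour.

Consider the event that $W_H$ is $\preceq$-minimal among the hub workloads. On this event $q_j\preceq q_{j-1}$ and $q_{j+1}\preceq q_{j+2}$, by Lemmas~\ref{lem:ties} and~\ref{lem:valley}. Every other hub queue outside $R$ is tied with its partner, which is in $R$. Every valley outside $R$ has a neighbour in $R$ and is $\preceq$ that neighbour. If the event had positive probability, Lemma~\ref{lem:force} would give $\P(S=R)>0$. This contradicts \eqref{eq:busy} for $H$.

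Some hub is always minimal. So no balanced law exists if $n\ge9$. If $n=8$, the minimal hub is almost surely $\{1,2\}$, and Lemma~\ref{lem:valley} gives the stated ties.
\end{proof}

The ring of eight queues needs one more step. For $0<\delta<1/8$, obtain $\lambda^\delta\in\Lambda$ from $\lambda^0$ by subtracting $\delta$ at queues $5$ and $6$. The only hub of $\lambda^\delta$ is $\{1,2\}$.

\begin{lem}\label{lem:eight}
If $n=8$, then $\lambda^\delta$ has no balanced law for all sufficiently small $\delta>0$.
\end{lem}

\begin{proof}
The set
\[
O=\{x\in\Omega:\ (q_2-q_3)[x]<+\infty,\ (q_1-q_8)[x]<+\infty\}
\]
is open. Take a balanced law for $\lambda^\delta$. By Lemma~\ref{lem:ties}, every ring queue is $\preceq q_1$, and $q_1\sim q_2$. So on $\{X\in O\}$ the queues $3$ and $8$ are $\preceq$-maximal. On this event, one of the schedules $\{3,5,8\}$ and $\{3,6,8\}$ satisfies the condition in the last part of Lemma~\ref{lem:force}, according to whether $q_6\preceq q_5$ or $q_5\preceq q_6$. Both schedules avoid the hub. By \eqref{eq:busy}, $\P(X\in O)=0$.

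Suppose that balanced laws exist along a sequence $\delta\downarrow0$. A weak limit point is balanced for $\lambda^0$. Since $O$ is open, the limit also gives probability zero to $\{X\in O\}$. But Lemma~\ref{lem:lowest} says that this probability is one.
\end{proof}

For every $n\ge8$ we have found a vector in $\Lambda$ with no balanced law. By Lemma~\ref{lem:growth}, \eqref{eq:growth} holds in a neighbourhood of that vector. The polytope $\Lambda$ contains $0$ and the unit vectors, so it has full dimension. The neighbourhood therefore meets the interior of $\Lambda$, whose points are admissible. This proves Theorem~\ref{thm:unstable}.

\section{Stability of LQF scheduling}\label{sec:stable}

\subsection{Main result for stability}

\begin{thm}\label{thm:stable}
Under LQF with any tie-breaking rule, the following networks are stable:
\begin{enumerate}
\item[(a)] the $N\times N$ switch, for any $N$, if $\lambda_{ij}<1/N$ for all $i,j$;
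\item[(b)] the $M\times N$ switch with $\min(M,N)\le3$, if $\lambda$ is admissible;
\item[(c)] the ring of $n\le7$ queues, if $\lambda$ is admissible.
\end{enumerate}
In each case there is $\beta>0$ such that $\sup_t\E\exp(\beta\max_eQ_e(t))<\infty$.
\end{thm}

Part (a) covers uniform traffic at every load below one. It also allows the inputs to have different loads, provided that each spreads its traffic evenly over the outputs.

For a nonempty set $T$ of queues, let $\cM(T)$ be the set of schedules that are maximal among those contained in $T$. We use two conditions on $T$.
\begin{itemize}
\item[(D)] For every $\psi$ in the convex hull of $\cM(T)$, some $e\in T$ has $\psi_e>\lambda_e$.
\item[(R)] There is $w\in\Z^T$ such that $\sum_ew_e=0$, $w\cdot s=0$ for all $s\in\cM(T)$, and $w_e\ne0$ for some $e$ with $0<\lambda_e<1$.
\end{itemize}
Condition (D) is the rate-dependent form of local pooling used in \cite{LBX11}. Condition (R) plays the role of the rank condition of \cite{DW06}.

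\begin{lem}\label{lem:criterion}
If every nonempty set of queues satisfies (D) or (R), then the exponential bound of Theorem~\ref{thm:stable} holds.
\end{lem}

\begin{proof}
By compactness, there is $\epsilon\in(0,1]$ such that (D) holds with $\psi_e\ge\lambda_e+\epsilon$ for all sets that satisfy (D).

The \emph{saturated system} on $T$ has only the queues of $T$. Their lengths $Z_e(t)$ may be negative, and \eqref{eq:lqf} is imposed on all of them as if they were nonempty. Thus its schedules lie in $\cM(T)$. Let $V(t)=\max_{e\in T}Z_e(t)$. Let $v_T(t)$ be the supremum of $\E[V(t)-V(0)]$ over initial states and tie-breaking rules. We prove by induction on $|T|$ that
\begin{equation}\label{eq:vT}
\limsup_{t\to\infty}v_T(t)/t\le-\epsilon .
\end{equation}

Fix $\theta\in(0,\epsilon)$. Choose $L$ such that $v_U(L)\le-(\epsilon-\theta)L$ for all nonempty proper subsets $U$ of $T$. Call the index $k$ \emph{narrow} if the lengths $Z_e(kL)$ differ by at most $2L|T|$. If $k$ is not narrow, then some nonempty proper subset $U$ lies more than $2L$ above the other queues at time $kL$. For the next $L$ slots, $U$ contains the longest queue and evolves as a saturated system. So the increment $\Delta_k=V((k+1)L)-V(kL)$ satisfies
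\begin{equation}\label{eq:block}
\E[\Delta_k\mid\cG_{kL}]\le-(\epsilon-\theta)L\qquad\text{if $k$ is not narrow.}
\end{equation}
Always $|\Delta_k|\le L$. We show that
\begin{equation}\label{eq:goal}
\E[V(mL)-V(0)]\le-(\epsilon-\theta)Lm+o(m),
\end{equation}
uniformly in the initial state and the rule.
\begin{itemize}
\item Case 1: $T$ satisfies (R). Then $w\cdot Z(t)$ is a random walk with nondegenerate steps $w\cdot A(t)$. If $k$ is narrow, then $|w\cdot Z(kL)|\le2L|T|\,|w|$. This event has probability $O(k^{-1/2})$, uniformly in the starting point. Summing \eqref{eq:block} gives \eqref{eq:goal}.

\item Case 2: $T$ satisfies (D). Let $\tau$ be the last narrow index in $\{0,\dots,m\}$, or $0$ if there is none. Put
\[
N_1=\max_{e\in T,\ t\le mL}\Big|\sum_{u<t}(A_e(u)-\lambda_e)\Big|,\qquad
N_2=\max_{j\le m}\Big|\sum_{k<j}\big(\Delta_k-\E[\Delta_k\mid\cG_{kL}]\big)\Big|.
\]
Both have mean $O(\sqrt m)$ by Doob's inequality. If $\tau>0$, apply (D) to the average schedule before time $\tau L$. Some queue has been served at least $(\lambda_e+\epsilon)\tau L$ times, and at time $\tau L$ it is within $2L|T|$ of the maximum. Hence
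\[
V(\tau L)\le V(0)-\epsilon\tau L+N_1+2L|T|,
\]
which also holds if $\tau=0$. The indices after $\tau$ are not narrow, so \eqref{eq:block} gives
\[
V(mL)-V(\tau L)\le-(\epsilon-\theta)L(m-\tau)+2L+2N_2 .
\]
Adding these bounds and taking expectations gives \eqref{eq:goal}.
\end{itemize}
Since $\theta$ is arbitrary, \eqref{eq:vT} follows.

Return to the network itself, and now let $V(t)=\max_eQ_e(t)$. Choose $L$ such that $v_T(L)\le-\epsilon L/2$ for every nonempty $T$. If $V(t)>2L|\cK|$, then the numbers $0$ and $Q_e(t)$, listed in order, have a gap greater than $2L$. The queues above the gap form a saturated system for $L$ slots. Thus $V(t+L)-V(t)$ has conditional mean at most $-\epsilon L/2$, and its absolute value is at most $L$. Take $\beta=\epsilon/(4L)$ and use $e^y\le1+y+y^2$ for $|y|\le1$. We obtain
\[
\E e^{\beta V(t+L)}\le(1-\epsilon^2/16)\,\E e^{\beta V(t)}+e^{\beta L(2|\cK|+1)} .
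\]
Iterating this inequality proves the lemma.
\end{proof}

It remains to check the conditions. In a switch, we view $T$ as a bipartite graph on the inputs and outputs.

\begin{lem}\label{lem:uniform}
In the $N\times N$ switch, let $T$ be nonempty and let $\psi$ lie in the convex hull of $\cM(T)$. Then $\psi_{ij}\ge1/N$ for some $(i,j)\in T$.
\end{lem}

\begin{proof}
Let $n_i$ be the degree of input $i$ in $T$. If some $n_i=N$, then every maximal matching covers input $i$, and the claim follows. So assume that all $n_i<N$.

Let $s\in\cM(T)$ leave $u$ inputs unmatched. It also leaves $u$ outputs unmatched. By maximality, an unmatched input $i$ has no edge of $T$ to these outputs, so $N-n_i\ge u$. The sum of $1/(N-n_i)$ over the unmatched inputs is therefore at most one. Consequently,
\[
\sum_{(i,j)\in T}\frac{s_{ij}}{N-n_i}\ \ge\ \sum_{i=1}^N\Big(\frac1{N-n_i}-\frac1N\Big)
\ =\ \frac1N\sum_{(i,j)\in T}\frac1{N-n_i}.
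\]
The same inequality holds for $\psi$, so a weighted average of the $\psi_{ij}$ is at least $1/N$.
\end{proof}

Lemmas~\ref{lem:criterion} and~\ref{lem:uniform} prove part (a). For parts (b) and (c), let $\lambda$ be admissible. Suppose that $B\subseteq T$ is nonempty, and that every member of $\cM(T)$ contains as many queues of $B$ as any schedule can. Then $\sum_{e\in B}\psi_e>\sum_{e\in B}\lambda_e$ for all $\psi$ in the convex hull of $\cM(T)$, so (D) holds.

In a ring, a proper subset $T$ is a union of arcs. Take for $B$ an end queue of an arc, together with its neighbour in $T$ if it has one. For the whole ring with $n\in\{3,4,5,7\}$, all maximal schedules have the same size, and we take $B=T$. For the whole ring with $n=6$, the vector $w=(1,1,0,-1,-1,0)$ gives (R) unless $\lambda_1=\lambda_2=\lambda_4=\lambda_5=0$. In that case $\sum_e\lambda_e<2$, while each maximal schedule has at least two queues, so (D) holds. This proves part (c).

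For part (b), assume by symmetry that $M\le3$. Condition (D) holds if some input or output is covered by every maximal matching of $T$. An input of degree at least three is always covered, because its neighbours cannot all be matched to the other inputs. The neighbour of a vertex of degree one is also always covered. In the remaining case, each input that meets $T$ has degree two, and each output that meets $T$ has degree at least two. So two or three outputs meet $T$. If there are two, then $T$ is $K_{2,2}$ or $K_{3,2}$, and both outputs are always covered. If there are three, then $T$ is a cycle of six queues, which was treated above. This proves Theorem~\ref{thm:stable}.

\subsection{Classification of switches and rings}

\begin{cor}
Under independent Bernoulli arrivals and any tie-breaking rule, LQF is throughput-optimal in the $M\times N$ switch if and only if $\min(M,N)\le3$. It is throughput-optimal in the ring of $n$ queues if and only if $n\le7$.
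\end{cor}

\begin{proof}
If $M,N\ge4$, then the queues
\[
(1,1),\ (1,2),\ (2,2),\ (2,3),\ (3,3),\ (3,4),\ (4,4),\ (4,1)
\]
form an induced cycle of the conflict graph. Now apply Theorems~\ref{thm:unstable} and~\ref{thm:stable}.
\end{proof}

Theorem~\ref{thm:unstable} also applies to a wireless network in which links conflict when they share a node, as soon as the network contains a cycle of at least eight links. The unstable rates that we construct are unequal. We do not decide the case of equal rates on the eight-queue ring, and a classification of all conflict graphs remains open.

\begin{thebibliography}{99}

\bibitem{BCRSZZ12}
B. Birand, M. Chudnovsky, B. Ries, P. Seymour, G. Zussman and Y. Zwols (2012). Analyzing the performance of greedy maximal scheduling via local pooling and graph theory. \emph{IEEE/ACM Trans. Networking} 20.

\bibitem{BM06}
A. Brzezinski and E. Modiano (2006). Greedy weighted matching for scheduling the input-queued switch. \emph{Proc. Conference on Information Sciences and Systems}.

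\bibitem{DP00}
J. G. Dai and B. Prabhakar (2000). The throughput of data switches with and without speedup. \emph{Proc. IEEE INFOCOM}.

\bibitem{DW06}
A. Dimakis and J. Walrand (2006). Sufficient conditions for stability of longest-queue-first scheduling: second-order properties using fluid limits. \emph{Adv. Appl. Prob.} 38, 505--521.

\bibitem{Ed65}
J. Edmonds (1965). Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards} 69B, 125--130.

\bibitem{FMM95}
G. Fayolle, V. A. Malyshev and M. V. Menshikov (1995). \emph{Topics in the Constructive Theory of Countable Markov Chains}. Cambridge University Press.

\bibitem{GPS03}
P. Giaccone, B. Prabhakar and D. Shah (2003). Randomized scheduling algorithms for high-aggregate bandwidth switches. \emph{IEEE J. Sel. Areas Commun.} 21.

\bibitem{HK94}
P. J. Hunt and T. G. Kurtz (1994). Large loss networks. \emph{Stoch. Process. Appl.} 53, 363--378.

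\bibitem{JLS09}
C. Joo, X. Lin and N. B. Shroff (2009). Understanding the capacity region of the greedy maximal scheduling algorithm in multihop wireless networks. \emph{IEEE/ACM Trans. Networking} 17.

\bibitem{KGL02}
S. Kumar, P. Giaccone and E. Leonardi (2002). Rate stability of stable marriage scheduling algorithms in input-queued switches. \emph{Proc. Allerton Conference on Communication, Control, and Computing}.

\bibitem{LBX11}
B. Li, C. Boyaci and Y. Xia (2011). A refined performance characterization of longest-queue-first policy in wireless networks. \emph{IEEE/ACM Trans. Networking} 19.

\bibitem{Mc95}
N. McKeown (1995). \emph{Scheduling Algorithms for Input-Queued Cell Switches}. Ph.D. thesis, University of California, Berkeley.

\bibitem{MMAW99}
N. McKeown, A. Mekkittikul, V. Anantharam and J. Walrand (1999). Achieving 100\% throughput in an input-queued switch. \emph{IEEE Trans. Commun.} 47, 1260--1267.

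\bibitem{PW16}
R. Pedarsani and J. Walrand (2016). Stability of multiclass queueing networks under longest-queue and longest-dominating-queue scheduling. \emph{J. Appl. Prob.} 53. arXiv:1212.6582.

\bibitem{TE92}
L. Tassiulas and A. Ephremides (1992). Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Trans. Automat. Control} 37, 1936--1948.

\end{thebibliography}

\end{document}
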